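\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\title{Domains with algebraic or holonomic harmonic Bergman kernel}
\author{Claude}
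\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smoothly bounded domain in $\R^n$, $n\geq 3$, has an algebraic harmonic Bergman kernel if and only if it is a ball. It is enough to assume that the kernel is holonomic in one variable, when the other ranges over a set of positive measure. The same holds for the polyharmonic Bergman kernels of all orders. We also obtain a converse to Boggio's formula: for $p\geq 2$, the Green function of $\Delta^p$ is holonomic only on balls. These statements come from a result at a single point: the kernel with pole at a non-umbilic boundary point is never holonomic. For the proof we degenerate its symbol along the complex isotropic cone, where the boundary problem reduces to the Riccati equation of the Airy function.
\end{abstract}

\maketitle

\section*{Introduction}

The reproducing kernels and Green functions of the ball are given by short formulas. It is natural to ask which other domains have this feature. The question becomes precise once we fix a class of functions that count as formulas. The algebraic functions are the first choice. A much larger class consists of the holonomic functions, whose partial derivatives span a finite dimensional space over the rational functions. It contains logarithms, elliptic integrals and hypergeometric functions of algebraic arguments.

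In the plane, conformal maps supply many domains with algebraic kernels; see the work of Bell \cite{bell99}, and \cite{beks} for the related Dirichlet problem with rational data. In two complex variables the situation is rigid. Ebenfelt, Xiao and Xu \cite{exx} proved that a smoothly bounded strongly pseudoconvex domain in $\C^2$ has an algebraic Bergman kernel exactly when it is algebraically biholomorphic to the ball, and they left the case of $\C^n$ open.

We solve the corresponding problem for the \emph{harmonic} Bergman kernel $H(z,y)$ of a smoothly bounded domain in $\R^n$, for every $n\geq 3$. We are not aware of a published answer in any of these dimensions. Kang and Koo \cite{kangkoo} estimated $H$ near the boundary. The closest earlier work is that of Engli\v{s} \cite{englis}, who described the boundary singularity of $H$ and of the Poisson kernel, and gave examples in which a logarithmic term occurs. Such a term rules out algebraicity for the domain at hand, but it says nothing about holonomicity.

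Our main result, Theorem \ref{thm:main}, is that $H$ is algebraic, or merely holonomic, only when the domain is a ball. No convexity, analyticity or topological condition is imposed on the boundary. The theorem covers the Bergman kernels of the spaces of polyharmonic functions as well. It also covers the Green functions of $\Delta^p$ for all $p\geq 2$. Boggio \cite{boggio} computed these for the ball in 1905, and Hadamard did so for the clamped plate on plane lima\c{c}ons (see \cite{ggs}). We find that in dimension at least three Boggio's example is the only one. We do not address the holomorphic question of \cite{exx}, nor whether the vanishing of the logarithmic term alone characterizes the ball.

In Section \ref{sec:holo} we show that holonomicity survives when the pole $y$ is moved to a boundary point $\zeta$. We also show that a holonomic harmonic function satisfies an equation involving only the tangential derivatives and the Euler operator at $\zeta$. In Section \ref{sec:symb} we attach to the kernel with pole at $\zeta$ a formal symbol in the tangential frequency $\xi$. This is a pointwise version of the calculus of Boutet de Monvel \cite{bdm}.

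The symbol depends on the whole Taylor series of the boundary. However, its most singular part along the complex cone $\xi\cdot\xi=0$ depends only on the trace-free second fundamental form. We compute this part exactly in Section \ref{sec:deg} (Proposition \ref{prop:model}), and show that it satisfies no linear differential equation. Three known ideas enter here. Passing to initial forms is the method of Gr\"obner deformations \cite{sst}. The limiting problem is a complex and formal analogue of the Airy model for glancing rays \cite{friedlander,melrose}. The final obstruction is of the kind found by Harris--Sibuya \cite{hs} and Singer \cite{singer} for reciprocals of solutions of linear equations.

In Section \ref{sec:class} we deduce that the kernel with pole at a non-umbilic point is not holonomic (Theorem \ref{thm:local}). This leaves the domains bounded by spheres, which we handle with Huber's reflection principle \cite{huber}.

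\section{Holonomic functions and polyharmonic kernels}\label{sec:holo}

Throughout $n\geq 3$ and $m=n-1$. A domain is a connected open set, and analytic means real analytic. We write points of $\R^n$ as $z=(x,t)$, with $x\in\R^m$ and $t\in\R$.

\subsection{Holonomic functions}

Let $F_j$ be the span of the operators $z^\alpha\partial^\beta$ with $|\alpha|+|\beta|\leq j$. These spaces filter the Weyl algebra.

\begin{definition}
For a function or distribution $u$ on an open subset of $\R^n$, put
\[c(u)=\sup_{j\geq 0}\, \frac{\dim F_j u}{(j+1)^n}.\]
We call $u$ holonomic if $c(u)<\infty$.
\end{definition}

We use the following standard facts.
\begin{itemize}
\item[(H1)] An analytic function on a domain is holonomic if and only if its derivatives span a finite dimensional space over $\C(z)$. This is due to Kashiwara \cite{kashiwara}; see \cite[Lemma 1.5 and Section 1.2]{lorincz}. In particular, algebraic functions and their logarithms are holonomic, and so are sums, products and derivatives of holonomic analytic functions.
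\item[(H2)] The Fourier transform of a holonomic tempered distribution is holonomic. So is the product of a holonomic distribution and a holonomic analytic function, since tensor products over $\C[z]$ of holonomic modules are holonomic \cite{bernstein}.
\end{itemize}
For an analytic function on a domain, $c(u)$ does not change under restriction to a smaller domain.

\begin{lemma}\label{lem:family}
Let $U,Y\subset \R^n$ be domains and let $u(z,y)$ be analytic on $U\times Y$. Assume that $u(\cdot,y)$ is holonomic for all $y$ in a set of positive measure. Fix a multi-index $\beta$. Then all the functions $\partial_y^\beta u(\cdot,y)$ with $y\in Y$, and all their limits in $C^\infty(U)$, are holonomic.
\end{lemma}

\begin{proof}
The inequality $\dim F_j v<l$ holds if and only if $\det\big((Q_av)(z_b)\big)_{a,b=1}^l=0$ for all $Q_a\in F_j$ and $z_b\in U$. Hence the condition $c(v)\leq C$ is closed in $C^\infty(U)$. It also follows that $Y_C=\{y: c(u(\cdot,y))\leq C\}$ is the common zero set of a family of analytic functions on $Y$. For some integer $C$ this set has positive measure, so $Y_C=Y$.

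The function $\partial_y^\beta u(\cdot,y)$ is a limit of difference quotients, each a linear combination of at most $2^{|\beta|}$ members of the family. As $c$ is subadditive, we get $c(\partial_y^\beta u(\cdot,y))\leq 2^{|\beta|}C$. This bound passes to limits.
\end{proof}

We denote by $E=x\cdot\partial_x+t\partial_t$ the Euler operator.

\begin{lemma}\label{lem:euler}
If $u$ is harmonic and holonomic, then the functions $\partial_x^\alpha E^ju$, with $\alpha\in\Z_{\geq0}^m$ and $j\geq 0$, are linearly dependent over $\C$.
\end{lemma}

\begin{proof}
The functions $t^l\partial_x^\alpha E^ju$ with $l+|\alpha|+j\leq K$ lie in $F_{2K}u$, and there are $\binom{K+n+1}{n+1}$ of them. For large $K$ we get a relation $\sum_{l=0}^{e}t^lQ_lu=0$, where each $Q_l$ is a linear combination of the operators $\partial_x^\alpha E^j$, and the combination $Q_e$ is non-trivial.

Each $Q_lu$ is harmonic. For harmonic $h$ we have $\Delta^e(t^lh)=0$ when $l<e$, and $\Delta^e(t^eh)=2^e e!\,\partial_t^eh$. Thus $\partial_t^eQ_eu=0$. Applying $\partial_t^e$ once more gives $\Delta_x^eQ_eu=0$, a relation of the required form.
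\end{proof}

For $b\in \R^n$ put $\rho_b=|z-b|^2$. Let $v$ be analytic in a punctured neighborhood of $b$. We say that $v$ has an \emph{algebraic singularity} at $b$ if it does not extend analytically to $b$, and $v=\rho_b^{\,e}f+g$ with $e\in\frac12\Z$ and $f,g$ analytic at $b$.

\begin{lemma}\label{lem:finite}
A holonomic analytic function on a domain has only finitely many algebraic singularities.
\end{lemma}

\begin{proof}
By (H1) the function $v$ is annihilated by an operator $Q=\sum_{j=0}^l a_j(z)\partial_1^j$ with polynomial coefficients and $a_l\neq 0$. Let $b$ be an algebraic singularity and write $\rho=\rho_b$. Since $n\geq3$, the element $\rho$ is prime in the ring of convergent power series at $b$. We can assume that $\rho\nmid f$, and then $e\notin\Z_{\geq 0}$. We have
\[-Qg=\rho^{\,e-l}\Phi,\qquad \text{where}\quad \Phi\equiv e(e-1)\cdots(e-l+1)\,a_l\,(\partial_1\rho)^lf \pmod \rho.\]
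If $\rho\nmid\Phi$, then the order of $(Qg)^2$ along $\rho$ is $2(e-l)$. This number is negative or odd, which is impossible. Therefore $\rho_b$ divides $a_l$, and this can happen for only finitely many $b$.
\end{proof}

\subsection{Green functions and Bergman kernels}\label{sec:green}

From now on $\Omega\subset\R^n$ is a bounded domain with $C^\infty$ boundary and inner normal $\nu$. For $p\geq 2$, let $G_p(z,y)$ be the Green function of $(-\Delta)^p$ with the boundary conditions $\partial_\nu^iu=0$, $0\leq i<p$.

We recall its basic properties (see \cite{adn,ggs}). It is symmetric and smooth on $\ol\Omega\times\ol\Omega$ off the diagonal. On $\Omega\times\Omega$ it differs from the fundamental solution by an analytic function. For $\zeta\in\partial\Omega$ put
\[P_\zeta(z)=\partial_\nu^{\,p}G_p(z,\zeta),\]
the derivatives being taken in the second variable. Green's identity gives, for $u\in C^{2p}(\ol\Omega)$,
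\begin{equation}\label{eq:rep}
u(z)=\int_\Omega G_p(z,\cdot)\,(-\Delta)^pu+\sum_{i=0}^{p-1}\int_{\partial\Omega}K_i(z,\cdot)\,\partial_\nu^iu,
\end{equation}
where the $K_i$ are smooth on $\Omega\times\partial\Omega$ and $K_{p-1}(z,\zeta)=\pm P_\zeta(z)$. By the Schauder estimates, if the interior and boundary data are of class $C^l$ with $l>2p$, then the solution of the Dirichlet problem lies in $C^{l-1}(\ol\Omega)$.

For $q\geq1$, the polyharmonic Bergman kernel $H_q(z,y)$ is the kernel of the orthogonal projection of $L^2(\Omega)$ onto $\ker\Delta^q$. Thus $H_1=H$. On test functions this projection equals $1-\Delta^qG_{2q}\Delta^q$ (cf. \cite{bell82}). Indeed, this operator has values in $\ker\Delta^q$, and $\Delta^qv$ is orthogonal to $\ker\Delta^q$ whenever $v$ vanishes to order $2q$ on the boundary. Hence
\begin{equation}\label{eq:berg}
H_q(z,y)=-\Delta_z^q\Delta_y^qG_{2q}(z,y)\qquad (z\neq y).
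\end{equation}
In particular, taking $p=2q$ we get
\begin{equation}\label{eq:bergbd}
H_q(\cdot,\zeta)=-\Delta^qP_\zeta\qquad(\zeta\in\partial\Omega).
\end{equation}

\begin{example}\label{ex:ball}
On the unit ball, Boggio's formula \cite{boggio} reads, up to a constant,
\[G_p(z,y)=|z-y|^{2p-n}\int_1^{[z,y]/|z-y|}(\lambda^2-1)^{p-1}\lambda^{1-n}\,d\lambda,\]
where $[z,y]^2=1-2z\cdot y+|z|^2|y|^2$. This is algebraic, except that for even $n\leq 2p$ there is an additional multiple of $|z-y|^{2p-n}\log([z,y]/|z-y|)$. So $G_p(\cdot,y)$ is holonomic. The coefficient of the logarithm is a polynomial of degree less than $2p$, so by (\ref{eq:berg}) every $H_q$ is algebraic. For instance, up to a constant \cite[Chapter 8]{abr},
\[H_1(z,y)=\frac{(n-4)|z|^4|y|^4+(8z\cdot y-2n-4)|z|^2|y|^2+n}{[z,y]^{\,n+2}}.\]
\end{example}

\section{Symbols at a boundary point}\label{sec:symb}

Fix $p\geq 2$ and $\zeta\in\partial\Omega$. After a rigid motion we have $\zeta=0$, and near the origin
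\[\Omega=\{t>\varphi(x)\},\qquad \varphi(x)=\varphi_2(x)+O(|x|^3),\]
with $\varphi_2$ a real quadratic form. The point $\zeta$ is umbilic exactly when $\varphi_2$ is a multiple of $|x|^2$.

\subsection{Formal solutions}

Let $\xi\in\R^m\setminus\{0\}$ and $r=|\xi|$. The algebra $\mc A=\C[\xi,r,r^{-1}]$ is graded by the degree of homogeneity. Let $\widehat{\mc A}$ be the algebra of formal sums $\sum_{d\leq d_0}b_d$, with $b_d\in\mc A$ of degree $d$. We put
\[\mc P=\widehat{\mc A}[t]\,e^{-tr},\qquad \deg(b\,t^je^{-tr})=\deg b-j.\]
The Weyl algebra acts on $\mc P$. The operators $t$ and $\partial_t$ act as usual, while
\[x_j=\sqrt{-1}\,\frac{\partial}{\partial\xi_j},\qquad \partial_{x_j}=\sqrt{-1}\,\xi_j.\]
Coordinates have degree $-1$ and derivatives have degree $1$. We have $\Delta=\partial_t^2-r^2$, and $E$ acts in degree $d$ by the scalar $-m-d$.

A smooth function of $x$ acts on $\mc P$ and on $\widehat{\mc A}$ through its Taylor series. The formal restriction to the boundary is the map
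\begin{equation}\label{eq:tr}
\tr:\mc P\to\widehat{\mc A},\qquad \tr k=\sum_{l\geq0}\frac{\varphi(x)^l}{l!}\,(\partial_t^lk)|_{t=0}.
\end{equation}
The sum makes sense because its $l$-th term lowers degrees by at least $l$.

\begin{lemma}\label{lem:formal}
There is a unique $k=\sum_{j<p}c_jt^je^{-tr}\in\mc P$ such that
\begin{equation}\label{eq:bc}
\tr(\partial_t^ik)=\delta_{i,p-1}\qquad(0\leq i<p).
\end{equation}
It satisfies $\Delta^pk=0$ and $\Delta^{p-1}k=a\,e^{-tr}$, where $a\in\widehat{\mc A}$ has leading term $(-2r)^{p-1}$.
\end{lemma}

\begin{proof}
On elements of the stated form, consider the maps
\[\Phi(k)=(\tr\partial_t^ik)_{i<p},\qquad \Phi_0(k)=(\partial_t^ik|_{t=0})_{i<p}.\]
We lower the degrees in the $i$-th component of the target by $i$. The map $\Phi_0$ is given by the triangular matrix with entries $\frac{i!}{(i-j)!}(-r)^{i-j}$, $i\geq j$. It is invertible and preserves degrees, while $\Phi-\Phi_0$ lowers them. So the unique solution is
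\begin{equation}\label{eq:neumann}
k=\sum_{l\geq0}\big(1-\Phi_0^{-1}\Phi\big)^l\left(\frac{t^{p-1}}{(p-1)!}\,e^{-tr}\right).
\end{equation}
The remaining claims follow from $\Delta(t^je^{-tr})=\big(-2rj\,t^{j-1}+j(j-1)t^{j-2}\big)e^{-tr}$.
\end{proof}

We keep the notation $k$ and $a$ for these two elements.

\subsection{Asymptotic expansions}

We now check that $k$ describes the singularity of $P_0$. We use the coordinates $(x,s)$, where $s=t-\varphi(x)$. Let $\mc K=\mc A[s]e^{-sr}$, graded as before, and let $\widehat{\mc K}$ be its completion as the degree tends to $-\infty$. Differential operators in $(x,s)$ with smooth coefficients act on $\widehat{\mc K}$. Consider the map
\[\mc U:\mc P\to\widehat{\mc K},\qquad \mc Uh=\sum_{l\geq 0}\frac{\varphi(x)^l}{l!}\,(\partial_t^lh)|_{t=s}.\]
It is injective, since it preserves leading terms, and $(\mc Uh)|_{s=0}=\tr h$. It carries $x_j,\,t,\,\partial_{x_j},\,\partial_t$ to $x_j,\,s+\varphi,\,\partial_{x_j}-(\partial_j\varphi)\partial_s,\,\partial_s$. Thus it carries each element of the Weyl algebra to its expression in the new coordinates.

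Fix a smooth function $\chi(\xi)$ that vanishes near $0$ and equals $1$ for $|\xi|\geq1$. For $h\in\mc K$ and $s\geq0$ put
\[\Op(h)(x,s)=(2\pi)^{-m}\int e^{\sqrt{-1}\,x\cdot\xi}\,\chi(\xi)\,h(s,\xi)\,d\xi.\]
This is a smooth function of $s\geq 0$ with values in distributions in $x$. The map $\Op$ commutes with $s,\partial_s,\partial_{x_j}$, and it commutes with $x_j$ up to a smooth function. If $h$ has degree $d<-m-l$, then $\Op(h)$ is of class $C^l$ up to $s=0$, because $(sr)^je^{-sr}$ is bounded. Multiplying by monomials of high degree, we see that $\Op(h)$ is always smooth away from $(x,s)=(0,0)$.

For $h\in\widehat{\mc K}$, let $h^{(j)}$ be the sum of its terms of degree at least $-j$. Let $u$ be a germ at the origin of a smooth function of $s\geq0$ with values in distributions. We write $u\sim h$ if, for every $l$, the germ $u-\Op(h^{(j)})$ is of class $C^l$ for all large $j$.

\begin{lemma}\label{lem:asym}
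\begin{itemize}
\item[(a)] If $u\sim h$, then $Qu\sim Qh$ for any differential operator $Q$ with smooth coefficients.
\item[(b)] If $0\sim h$, then $h=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear for polynomial coefficients. A smooth function differs from its Taylor polynomial of degree $K-1$ by a sum of smooth multiples of monomials of degree $K$. For large $K$, independent of $j$, such a monomial times $\Op(h^{(j)})$ is of class $C^l$. This proves (a).

For (b), assume that $h$ has leading term $h_d\neq0$. Take $\beta$ with $e=d+|\beta|+m>0$. For large $j$, the function $\partial_x^\beta\Op(h^{(j)})(0,s)$ is bounded as $s\to0$. On the other hand, by homogeneity it equals a non-zero constant times
\[s^{-e}\int\xi^\beta h_d(1,\xi)\,d\xi+o(s^{-e}).\]
So these integrals vanish. For large $K$, the function $|\xi|^{2K}h_d(1,\xi)$ is therefore integrable, decays exponentially, and has all its moments equal to zero. Its Fourier transform is analytic, hence zero. By homogeneity $h_d=0$, a contradiction.
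\end{proof}

\begin{prop}\label{prop:symbol}
We have $\pm P_0\sim\mc Uk$, and consequently $\pm\Delta^{p-1}P_0\sim\mc U(a\,e^{-tr})$.
\end{prop}

\begin{proof}
Fix $l>2p$. Let $u_j$ be the product of $\Op((\mc Uk)^{(j)})$ and a cutoff function equal to $1$ near the origin. Since $\Delta^pk=0$, all terms of $\Delta^p\big((\mc Uk)^{(j)}\big)$ have degree less than $2p-j$. By Lemma \ref{lem:asym}(a), we get $\Delta^pu_j\in C^l(\ol\Omega)$ for large $j$.

In the same way, (\ref{eq:bc}) shows that $\partial_s^iu_j|_{s=0}$ is of class $C^l$ for $i<p-1$. For $i=p-1$ it is the Dirac mass $\delta_0$ plus a function of class $C^l$. As $\nabla\varphi(0)=0$, the same statements hold for the normal derivatives $\partial_\nu^iu_j$, once $j$ is large enough.

Apply Green's identity to $u_j$ and $G_p(z,\cdot)$ on $\{s>\eta\}$, and let $\eta\to0$. This shows that (\ref{eq:rep}) holds for $u_j$, with the boundary integrals read as pairings with distributions. Hence $u_j\mp P_0$ is the solution of a Dirichlet problem with data of class $C^l$, so it lies in $C^{l-1}(\ol\Omega)$. This proves the first claim. The second follows by Lemma \ref{lem:asym}(a).
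\end{proof}

\section{Degeneration along the isotropic cone}\label{sec:deg}

In this section we assume that the origin is not umbilic. Our goal is the following algebraic statement.

\begin{theorem}\label{thm:formal}
The elements $\partial_x^\alpha E^j(a\,e^{-tr})$ of $\mc P$ are linearly independent over $\C$.
\end{theorem}

\subsection{Initial forms}

Let $\mathfrak p\subset\C[\xi]$ be the ideal generated by an irreducible factor of $r^2=\xi_1^2+\dots+\xi_m^2$. It is generated by $r^2$ itself unless $m=2$. Let $\kappa$ be the residue field of the local ring $\mc O=\C[\xi]_{\mathfrak p}$, and let $\eps\in\kappa$ be the class of $\varphi_2(\xi)$. Then
\[\eps\neq0.\]
Indeed, if the real form $\varphi_2$ lay in $\mathfrak p$, it would also lie in $\ol{\mathfrak p}$, and so be a multiple of $r^2$.

The ring $\mc O[r]$ is a discrete valuation ring with uniformizer $r$ and residue field $\kappa$. We denote its valuation by $\ord$. For homogeneous $b\in\mc A$ we define the \emph{weight}
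\[w(b)=\ord b-3\deg b,\qquad w(b\,t^je^{-tr})=w(b)+2j.\]
An element of $\widehat{\mc A}$ or $\mc P$ has weight at least $w$ if all of its terms do.

Put $B=\kappa((r^{-1}))$, where $r$ is now an indeterminate over $\kappa$. Let $b=\sum b_d\in\widehat{\mc A}$ have weight at least $w$. Its \emph{initial form} is
\[\ini_w(b)=\sum_d\ol{\big(b_d/r^{\,w+3d}\big)}\;r^{\,w+3d}\ \in B,\]
where the bar denotes the class in $\kappa$. Similarly, we put $\ini_w(b\,t^je^{-tr})=\ini_{w-2j}(b)\,t^je^{-tr}$, an element of
\[\mc P^\flat=B[t]\,e^{-tr}.\]
Initial forms are multiplicative. On $B$ and on $\mc P^\flat$ we consider the $\kappa$-linear operators
\[D=2\eps\,r^{-1}\partial_r,\qquad F=-\frac{D^2}{4\eps}.\]
They commute with $t$, with $\partial_t$ and with evaluation at $t=0$, and $[D,r^2]=4\eps$.

\begin{lemma}\label{lem:weights}
The operators $r,\ \partial_t,\ t,\ \varphi(x)$ raise weights by at least $-2,\,-2,\,2,\,2$, respectively. On initial forms they induce $r,\ \partial_t,\ t,\ F$. Hence $\tr$ does not lower weights, and it induces
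\[\tr^\flat:\mc P^\flat\to B,\qquad \tr^\flat h=\sum_{l\geq0}\frac{F^l}{l!}(\partial_t^lh)|_{t=0}.\]
\end{lemma}

\begin{proof}
The claims for $r,\partial_t,t$ are immediate. An element $b$ with $\ord b\geq e$ can be written as $r^e(\beta_0+r\beta_1)$ with $\beta_0,\beta_1\in\mc O$. The derivation $\partial/\partial\xi_j$ preserves $\mc O$ and sends $r$ to $\xi_j/r$. So
\[\partial b/\partial\xi_j\equiv e\,\xi_j\beta_0\,r^{e-2}\pmod{r^{e-1}\mc O[r]},\qquad \partial e^{-tr}/\partial\xi_j=-\xi_j\,t\,r^{-1}e^{-tr}.\]
Thus $x_j$ raises weights by at least $1$, and it induces $\sqrt{-1}\,\ol{\xi_j}\,r^{-1}\partial_r$. It follows that $\varphi_2(x)$ induces $-\eps(r^{-1}\partial_r)^2=F$. The higher Taylor terms of $\varphi$ raise weights by at least $3$, so they do not contribute.
\end{proof}

In the proof of Lemma \ref{lem:formal}, raise the weights in the $i$-th component of the target by $2i$. Then none of $\Phi$, $\Phi_0$, $\Phi_0^{-1}$ lowers weights. By (\ref{eq:neumann}), $k$ has weight at least $2(p-1)$. Hence $a$ has weight at least $w_0=-2(p-1)$. We put
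\[k^\flat=\ini_{2(p-1)}(k),\qquad a^\flat=\ini_{w_0}(a)=(-2r)^{p-1}+\cdots\neq0.\]
Writing again $\Delta=\partial_t^2-r^2$ on $\mc P^\flat$, we obtain the limiting problem
\begin{equation}\label{eq:limit}
\Delta^pk^\flat=0,\qquad \Delta^{p-1}k^\flat=a^\flat e^{-tr},\qquad \tr^\flat(\partial_t^ik^\flat)=\delta_{i,p-1}\quad(0\leq i<p).
\end{equation}

\begin{lemma}\label{lem:ode}
If Theorem \ref{thm:formal} fails, then $a^\flat$ is annihilated by a non-zero operator of the form $\sum_jg_j(r)(r\partial_r)^j$ with $g_j\in\kappa[r]$.
\end{lemma}

\begin{proof}
A linear relation takes the form $\sum_jf_j(\xi)E^j(ae^{-tr})=0$, with polynomials $f_j$ that are not all zero. Let $w_1$ be the least weight of a homogeneous component of one of the $f_j$. The initial forms $\ini_{w_1}(f_j)$ lie in $\kappa[r]$. They are not all zero, as different degrees give different powers of $r$.

The term of degree $d$ in $a$ contributes the power $r^{w_0+3d}$ to $a^\flat$. So $E$ induces $-m-(r\partial_r-w_0)/3$. Taking the initial form of the relation in weight $w_0+w_1$ gives the claim.
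\end{proof}

\subsection{A Riccati equation}

We put $\omega=r^2$, so that $D\omega=4\eps$. The field $B$ is a differential field under $D$, with constants $\kappa$. It contains a solution $N=\sum_{j\geq0}n_jr^{1-3j}$ of the equation
\begin{equation}\label{eq:riccati}
N^2-DN=\omega.
\end{equation}
The coefficients are given by $n_0=1$ and $2n_j=2\eps(4-3j)n_{j-1}-\sum_{0<i<j}n_in_{j-i}$. Thus
\[N=r+\eps r^{-2}-\tfrac52\eps^2r^{-5}+\cdots.\]
By (\ref{eq:riccati}), the subfield $\kappa(\omega,N)\subset B$ is stable under $D$.

\begin{lemma}\label{lem:airy}
For any non-zero $g\in\kappa(\omega,N)$, the elements $(D+N)^jg$ with $j\geq 0$ are linearly independent over $\kappa(\omega)$.
\end{lemma}

\begin{proof}
We first recall why (\ref{eq:riccati}) has no solution algebraic over $\kappa(\omega)$. Such a solution would be defined over a finitely generated subfield of $\kappa$, which embeds into $\C$. We would obtain a complex algebraic function $y(\omega)$ with $y^2-4\eps y'=\omega$.

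Locally $y=-4\eps A'/A$, where $A$ solves the Airy equation $16\eps^2A''=\omega A$ and is therefore entire. So $y$ is single-valued, hence rational. If $y$ has a pole at infinity, then $y^2-4\eps y'$ has a pole of even order there. If not, then $y^2-4\eps y'$ is bounded there. Both cases contradict the equation.

It follows that $\kappa(\omega)[N]$ is a polynomial ring over $\kappa(\omega)$. Moreover, no irreducible element $f$ of this ring divides $Df$. Otherwise $D$ would descend to the field $\kappa(\omega)[N]/(f)$, and the class of $N$ would be an algebraic solution.

Suppose that $g$ has a pole of order $e\geq1$ at an irreducible $f$. Then $(D+N)^jg$ has a pole of order exactly $e+j$ at $f$, and the claim follows. Otherwise $g$ is a polynomial in $N$, say of degree $e\geq0$. Since $DN=N^2-\omega$, the element $(D+N)g$ has degree $e+1$, and its leading coefficient is $e+1$ times that of $g$. So $(D+N)^jg$ has degree $e+j$, and the claim follows again.
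\end{proof}

\subsection{The limiting boundary problem}

We solve (\ref{eq:limit}) by separation of variables. On $\mc P^\flat$ define
\[\sigma=t-F,\qquad \nn=\partial_t+D,\qquad \Lambda=r^2+2D\partial_t-4\eps t.\]
From $[D,r^2]=4\eps$ we get
\begin{equation}\label{eq:comm}
\Delta=\nn^2-\Lambda-4\eps\sigma,\qquad[\nn,\sigma]=1,\qquad[\Lambda,\nn]=0,\qquad[\Delta,\nn]=4\eps.
\end{equation}
Since $[F,r^2]=-2D$, the definition of $\tr^\flat$ gives
\[\tr^\flat(th)=F\tr^\flat h,\qquad \tr^\flat(r^2h)=r^2\tr^\flat h-2D\tr^\flat(\partial_th).\]
Hence $\tr^\flat\circ\,\sigma=0$ and $\tr^\flat\circ\,\Lambda=(r^2+D^2)\circ\tr^\flat$.

The operator $J=\exp(D^3/(12\eps))$ is well defined on $B$, as $D$ lowers exponents. It commutes with $D$, fixes $1$, and satisfies $Jr^2J^{-1}=r^2+D^2$. Putting $\tau=J^{-1}\circ\tr^\flat$, we obtain
\begin{equation}\label{eq:tau}
\tau\sigma=0,\qquad\tau\Lambda=\omega\tau,\qquad\tau D=D\tau.
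\end{equation}

The kernel of $\Delta$ on $\mc P^\flat$ is $B\,e^{-tr}$. Define an operator $T$ on $B$ by
\[Tb=\tau(b\,e^{-tr}),\qquad\text{that is,}\qquad T=J^{-1}\sum_{l\geq 0}\frac{F^l(-r)^l}{l!}.\]
A direct computation gives
\begin{equation}\label{eq:L}
\Lambda(b\,e^{-tr})=(Lb)\,e^{-tr},\qquad\text{where}\quad L=r^2-4\eps(\partial_r+r^{-1}).
\end{equation}

\begin{lemma}\label{lem:dtn}
The operator $T$ is invertible, and
\[TLT^{-1}=\omega,\qquad TrT^{-1}=D+N.\]
Moreover, if $\Delta h=0$, then $\tau(\nn^jh)=\lambda_j\,\tau h$ for all $j\geq 0$, where $\lambda_j=(D-N)^j(1)\in\kappa[\omega,N]$.
\end{lemma}

\begin{proof}
Let $\mc R$ be the ring of operators on $B$ of the form $\sum_{j\leq j_0}r^jf_j(r\partial_r)$, with polynomials $f_j$ over $\kappa$. The order of such an operator is the largest $j$ with $f_j\neq0$. The ring $\mc R$ contains $B$, and $D$ has order $-2$. We have $T\in\mc R$, and $T-1$ has order at most $-3$. So $T$ is invertible in $\mc R$. The first formula follows from (\ref{eq:tau}) and (\ref{eq:L}).

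Put $M=TrT^{-1}-D\in\mc R$. Then $M-r$ has order at most $-2$. Let $h=be^{-tr}$. Since $\partial_th=-rh$, we have $\tau(\partial_t^jh)=(-M-D)^j\tau h$. As $\nn=\partial_t+D$, this gives
\[\tau(\nn h)=-M\tau h,\qquad \tau(\nn^2h)=\big(M^2-[D,M]\big)\tau h.\]
On the other hand, (\ref{eq:comm}) and (\ref{eq:tau}) give $\tau(\nn^2h)=\omega\tau h$. Therefore $M^2-[D,M]=\omega$.

By (\ref{eq:riccati}), multiplication by $N$ satisfies the same identity. So $X=M-N$ satisfies
\[MX+XN-[D,X]=0.\]
If $X$ had a non-zero leading term $r^jf(r\partial_r)$, then the terms of order $j+1$ would give $f(e)+f(e+1)=0$ identically in $e$. No non-zero polynomial has this property. Hence $M=N$. This proves the second formula, as well as the last claim for $j=0,1$.

Finally, by (\ref{eq:comm}) we have
\[\nn^{j+2}h=\nn^j(\Lambda+4\eps\sigma)h=(\Lambda+4\eps\sigma)\nn^jh+4\eps j\,\nn^{j-1}h.\]
Applying $\tau$ gives $\tau(\nn^{j+2}h)=\omega\,\tau(\nn^jh)+4\eps j\,\tau(\nn^{j-1}h)$. The $\lambda_j$ satisfy the same recursion, because $\lambda_2=\omega$ and $[D-N,\omega]=4\eps$.
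\end{proof}

\begin{prop}\label{prop:model}
The series $Ta^\flat$ is a non-zero element of $\kappa(\omega,N)$. More precisely,
\[Ta^\flat=(4\eps)^{p-1}(p-1)!\;\frac{W_{p-1}}{W_p},\qquad\text{where}\quad W_l=\det(\lambda_{i+j})_{0\leq i,j<l}\neq 0.\]
\end{prop}

\begin{proof}
By (\ref{eq:comm}), we have $\Delta(\nn^jh)=4\eps j\,\nn^{j-1}h$ whenever $\Delta h=0$. By induction on $p$, the equation $\Delta^pk^\flat=0$ implies that
\[k^\flat=\sum_{j=0}^{p-1}\nn^jh_j,\qquad\text{with}\quad\Delta h_j=0\quad\text{and}\quad a^\flat e^{-tr}=(4\eps)^{p-1}(p-1)!\,h_{p-1}.\]
The operator $D$ commutes with $\partial_t$ and $\tau$, and $J$ fixes $1$. So the boundary conditions in (\ref{eq:limit}) give $\tau(\nn^ik^\flat)=\delta_{i,p-1}$ for $i<p$. By Lemma \ref{lem:dtn}, this is the linear system
\[\sum_{j=0}^{p-1}\lambda_{i+j}\,\tau h_j=\delta_{i,p-1}\qquad(0\leq i<p).\]

We have $\lambda_{i+j}=(D-N)^i\lambda_j$. Row operations show that $W_l$ is the Wronskian $\det(D^i\lambda_j)$ of $\lambda_0,\dots,\lambda_{l-1}$. These series have the distinct leading terms $(-r)^j$, so they are linearly independent over $\kappa$. Thus $W_l\neq0$, and we conclude by Cramer's rule.
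\end{proof}

\begin{example}
The harmonic Bergman kernel corresponds to $p=2$. Here $W_1=1$ and $W_2=\omega-N^2$, so that
\[Ta^\flat=\frac{4\eps}{\omega-N^2}=-\frac{4\eps}{DN}=-2r+\cdots.\]
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Assume that the theorem fails, and let $Q\neq0$ be the operator from Lemma \ref{lem:ode}. By (\ref{eq:L}), the operator $r\partial_r$ lies in the $\kappa$-algebra generated by $r$ and $L$, and $[L,r]=-4\eps$. So we can write $Q=\sum_jf_j(L)\,r^j$, with polynomials $f_j$ over $\kappa$ that are not all zero. Apply $T$ to the equation $Qa^\flat=0$. By Lemma \ref{lem:dtn} we get
\[\sum_jf_j(\omega)\,(D+N)^j(Ta^\flat)=0.\]
This contradicts Lemma \ref{lem:airy} and Proposition \ref{prop:model}.
\end{proof}

\section{Classification of domains with holonomic kernels}\label{sec:class}

\subsection{Non-umbilic points}

We return to the kernels of Section \ref{sec:green}.

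\begin{theorem}\label{thm:local}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain with smooth boundary, and let $\zeta\in\partial\Omega$ be a point that is not umbilic. Then the functions
\[H_q(\cdot,\zeta)\quad(q\geq1)\qquad\text{and}\qquad\partial_\nu^{\,p}G_p(\cdot,\zeta)\quad(p\geq2)\]
are not holonomic on any open subset of $\Omega$.
\end{theorem}

\begin{proof}
Take $p=2q$ in the first case. If the function in question is holonomic on an open set, then by (\ref{eq:bergbd}) so is the harmonic function $u=\Delta^{p-1}P_\zeta$. Choose coordinates as in Section \ref{sec:symb}. By Lemma \ref{lem:euler}, a non-trivial linear combination $Q$ of the operators $\partial_x^\alpha E^j$ annihilates $u$ on an open set, hence on $\Omega$.

By Proposition \ref{prop:symbol} and Lemma \ref{lem:asym}, we get $\mc U\big(Q(ae^{-tr})\big)=0$. As $\mc U$ is injective, this contradicts Theorem \ref{thm:formal}.
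\end{proof}

\subsection{Domains bounded by spheres}

For $y\in\Omega$, consider the function
\[v_y=\Delta_y^{p-1}G_p(\cdot,y).\]
It is annihilated by $\Delta^p$ on $\Omega\setminus\{y\}$ and vanishes to order $p$ on $\partial\Omega$. Near $y$, it is a non-zero multiple of $\rho_y^{\,1-n/2}$ plus an analytic function.

\begin{prop}\label{prop:spheres}
Assume that $\partial\Omega$ is a disjoint union of at least two spheres. Then $v_y$ is holonomic for at most one $y\in\Omega$.
\end{prop}

\begin{proof}
We use the following theorem of Huber \cite{huber}. Suppose that $\Delta^pv=0$ on one side of a piece of the hyperplane $t=0$, and that $v$ vanishes to order $p$ on this piece. Then $v$ continues analytically across it, and
\[v(x,-t)=\sum_{j=0}^{p-1}\frac{(-1)^{p+j}}{(j!)^2}\;t^{p+j}\,\Delta^j\big(t^{j-p}v(x,t)\big).\]
The operator on the right has polynomial coefficients, so the identity holds on both sides of the hyperplane.

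Let $S_1,S_2$ be two of the boundary spheres, with inversions $\iota_1,\iota_2$, and pick points $b_i\in S_i$. The Kelvin transform of order $p$ centered at $b_i$ preserves $\ker\Delta^p$ and turns $S_i$ into a hyperplane. Hence $v=v_y$ continues across $S_i\setminus\{b_i\}$, and near this set it satisfies an identity
\begin{equation}\label{eq:reflect}
v=R_iv.
\end{equation}
Here $R_i$ is the pullback by $\iota_i$ followed by a differential operator whose coefficients are analytic away from $b_i$, $\infty$ and $\iota_i(\infty)$.

The group $\Gamma=\langle\iota_1,\iota_2\rangle$ is infinite dihedral. The translates of $\Omega$ under $\Gamma$ are disjoint and form a chain $(\Omega_j)_{j\in\Z}$ with $\Omega_0=\Omega$, in which neighbors share a sphere. The inversions act on the indices by $j\mapsto-1-j$ and $j\mapsto1-j$. The set $\Gamma\cdot\{b_1,b_2,\infty\}$ meets $\Omega$ in at most one point, and we assume that $y$ is not this point.

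For an interval $I\subset\Z$, take the union of the $\Omega_j$ with $j\in I$ and of the spheres between them. Let $V_I$ be this union with the locally finite set $\Gamma\cdot\{y,b_1,b_2,\infty\}$ removed. It is a domain.

We have continued $v$ to $V_{\{-1,0,1\}}$. Suppose that $v$ is defined on $V_I$, with $I\supset\{-1,0,1\}$. Then $R_iv$ is defined on $V_{\iota_iI}$. The overlap $V_{I\cap\iota_iI}$ is connected and meets $S_i$, so the two functions agree on it by (\ref{eq:reflect}). Repeating this step, we continue $v$ to $V_\Z$, where (\ref{eq:reflect}) holds for $i=1,2$.

Let $b\in\Gamma y$. The pullback of $\rho_b$ by $\iota_i$ is a positive analytic multiple of $\rho_{\iota_ib}$. So $R_i$ preserves germs of the form $\rho^{\,e}f+g$, and it preserves analytic germs. By (\ref{eq:reflect}), $v$ has an algebraic singularity at $b$ if and only if it has one at $\iota_ib$. It has one at $y$, hence at every point of the infinite set $\Gamma y$. By Lemma \ref{lem:finite}, $v$ is not holonomic.
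\end{proof}

To apply this to Bergman kernels, we recover $v_y$ from $H_q$.

\begin{lemma}\label{lem:recover}
Assume that $\partial\Omega$ is a disjoint union of spheres, and let $p=2q$. If $h=\Delta_y^{q-1}H_q(\cdot,y)$ is holonomic, then so is $v_y$.
\end{lemma}

\begin{proof}
Since $v_y$ vanishes to order $2q$ on the boundary, the formula for the projection in Section \ref{sec:green} gives
\[\Delta^q(\one_\Omega v_y)=\Delta^{q-1}\delta_y-\one_\Omega\,h\qquad\text{on }\R^n.\]
The function $v_y$ continues analytically across the boundary spheres, hence so does $h$. The distribution $\one_\Omega$ is holonomic, being a linear combination of indicator functions of balls. By (H2), the right hand side and its Fourier transform are holonomic.

The Fourier transform of $\one_\Omega v_y$ is entire, and it is obtained from the previous one through division by a polynomial. So it is holonomic by (H1). By (H2) again, $\one_\Omega v_y$ is holonomic.
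\end{proof}

\subsection{The main theorem}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain with smooth boundary. Fix $q\geq1$ and $p\geq2$. The following are equivalent:
\begin{itemize}
\item[(a)] $\Omega$ is a ball.
\item[(b)] The Bergman kernel $H_q$ is algebraic.
\item[(c)] $H_q(\cdot,y)$ is holonomic for all $y$ in a subset of $\Omega$ of positive measure.
\item[(d)] $G_p(\cdot,y)$ is holonomic for all $y$ in a subset of $\Omega$ of positive measure.
\end{itemize}
\end{theorem}

\begin{proof}
By Example \ref{ex:ball}, (a) implies (b) and (d). If $H_q$ is algebraic, then $H_q(\cdot,y)$ is algebraic for almost all $y$, so (b) implies (c).

Assume (c) or (d). Choose a ball $U$ with $\ol U\subset\Omega$, so small that the given set still has positive measure in the domain $Y=\Omega\setminus\ol U$. The kernel in question is analytic on $U\times Y$, and it is smooth up to $\partial\Omega$ in the second variable. By Lemma \ref{lem:family}, for every $\zeta\in\partial\Omega$ the function $H_q(\cdot,\zeta)$, respectively $\partial_\nu^{\,p}G_p(\cdot,\zeta)$, is holonomic on $U$.

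By Theorem \ref{thm:local}, every point of $\partial\Omega$ is umbilic. Since $n\geq3$, each component of $\partial\Omega$ is then a sphere.

In case (d), Lemma \ref{lem:family} shows that $v_y$ is holonomic for all $y\in Y$. In case (c) the same holds with $p$ replaced by $2q$, by Lemmas \ref{lem:family} and \ref{lem:recover}. By Proposition \ref{prop:spheres}, the boundary consists of a single sphere. Thus $\Omega$ is a ball.
\end{proof}

Together with the last formula in Example \ref{ex:ball}, this also settles the question of rationality.

\begin{corollary}
A bounded domain in $\R^n$, $n\geq3$, with smooth boundary has a rational harmonic Bergman kernel if and only if $n$ is even and the domain is a ball.
\end{corollary}

\begin{remark}
The assumption $n\geq3$ cannot be dropped. For a simply connected plane domain, $H$ differs by a constant from twice the real part of the holomorphic Bergman kernel. So it is algebraic whenever the Riemann map is. In this case there is only one tangential variable, and the cone $\xi\cdot\xi=0$ used in Section \ref{sec:deg} reduces to the origin.
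\end{remark}

\begin{thebibliography}{BEKS}

\bibitem[ADN]{adn} S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem[ABR]{abr} S.~Axler, P.~Bourdon and W.~Ramey, \emph{Harmonic function theory}, 2nd ed., Springer, 2001.

\bibitem[Be1]{bell82} S.~R.~Bell, \emph{A duality theorem for harmonic functions}, Michigan Math. J. 29 (1982), 123--128.

\bibitem[Be2]{bell99} S.~R.~Bell, \emph{Finitely generated function fields and complexity in potential theory in the plane}, Duke Math. J. 98 (1999), 187--207.

\bibitem[BEKS]{beks} S.~R.~Bell, P.~Ebenfelt, D.~Khavinson and H.~S.~Shapiro, \emph{On the classical Dirichlet problem in the plane with rational data}, J. Anal. Math. 100 (2006), 157--190.

\bibitem[Ber]{bernstein} I.~N.~Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. 6 (1972), 273--285.

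\bibitem[Bog]{boggio} T.~Boggio, \emph{Sulle funzioni di Green d'ordine $m$}, Rend. Circ. Mat. Palermo 20 (1905), 97--135.

\bibitem[BdM]{bdm} L.~Boutet de Monvel, \emph{Boundary problems for pseudo-differential operators}, Acta Math. 126 (1971), 11--51.

\bibitem[EXX]{exx} P.~Ebenfelt, M.~Xiao and H.~Xu, \emph{Algebraicity of the Bergman kernel}, arXiv:2007.00234.

\bibitem[Eng]{englis} M.~Engli\v{s}, \emph{Boundary singularity of Poisson and harmonic Bergman kernels}, J. Math. Anal. Appl. 429 (2015), 233--272.

\bibitem[Fri]{friedlander} F.~G.~Friedlander, \emph{The wave front set of the solution of a simple initial-boundary value problem with glancing rays}, Math. Proc. Cambridge Philos. Soc. 79 (1976), 145--159.

\bibitem[GGS]{ggs} F.~Gazzola, H.-C.~Grunau and G.~Sweers, \emph{Polyharmonic boundary value problems}, Lecture Notes in Math. 1991, Springer, 2010.

\bibitem[HS]{hs} W.~A.~Harris and Y.~Sibuya, \emph{The reciprocals of solutions of linear ordinary differential equations}, Adv. Math. 58 (1985), 119--132.

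\bibitem[Hub]{huber} A.~Huber, \emph{The reflection principle for polyharmonic functions}, Pacific J. Math. 5 (1955), 433--439.

\bibitem[KK]{kangkoo} H.~Kang and H.~Koo, \emph{Estimates of the harmonic Bergman kernel on smooth domains}, J. Funct. Anal. 185 (2001), 220--239.

\bibitem[Kas]{kashiwara} M.~Kashiwara, \emph{On the holonomic systems of linear differential equations. II}, Invent. Math. 49 (1978), 121--135.

\bibitem[Lor]{lorincz} A.~C.~L\H{o}rincz, \emph{Holonomic functions and prehomogeneous spaces}, arXiv preprint, 2021.

\bibitem[Mel]{melrose} R.~B.~Melrose, \emph{Microlocal parametrices for diffractive boundary value problems}, Duke Math. J. 42 (1975), 605--635.

\bibitem[SST]{sst} M.~Saito, B.~Sturmfels and N.~Takayama, \emph{Gr\"obner deformations of hypergeometric differential equations}, Springer, 2000.

\bibitem[Sin]{singer} M.~F.~Singer, \emph{Algebraic relations among solutions of linear differential equations}, Trans. Amer. Math. Soc. 295 (1986), 753--763.

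\end{thebibliography}

\end{document}
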